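# Sorted is Better: A Scaling Law for Speed Variability, Lanes and Lane Changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driver who catches up with a slower car must either lose time or change lanes. Simulations show that the loss grows with the spread of desired speeds, but they cannot tell how much of it is unavoidable. We study the smallest mean delay that any driving policy can achieve for point vehicles on $L$ lanes, with $m$ lane changes per trip. We prove that in heavy traffic it equals $W/(L\sqrt{1+m})$ up to constant factors, which are universal when $L$ is large. Here $W=(\int\sqrt f)^2$, and $f$ is the density of free travel times. The lower bound holds even for a controller who knows the future. It is matched by dividing the road into pairs of lanes and releasing vehicles in platoons of similar speed. Without lane changes we also find the exact constants and a sharp transition to free flow. The width $W$, unlike the coefficient of variation, governs the delay across distributions of different shapes.

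## I. Introduction

Traffic with heterogeneous drivers has been analyzed in several settings. For a single lane there are exact results on platoon formation [1,2]. Passing is usually described by kinetic equations or by a prescribed overtaking delay [3–5]. Lipshtat [6] simulated a multi-lane road with explicit lane changes. He found that the flow deteriorates as the coefficient of variation $C_v$ of the desired speeds grows, and that lanes beyond the second add little. He proposed dividing the road into groups of two or three lanes according to speed. The closest rigorous work we know is that of Fralix, Holmes and Löpker [7]. They consider lanes without switching and a controller who does not see the state of the road, and prove that the best routing by speed outperforms the best simple random routing.

Each of these works treats one driving rule or a restricted family of rules. Here we optimize over all rules, with lane changing allowed. To our knowledge, the resulting relation between delay, lanes and lane changes is new. It shows that the proposal of [6], supplemented by platooning, is optimal up to a constant factor. For roads without switching it goes beyond [7] by comparing routing by speed with every state-dependent routing, and by locating the point where free flow becomes possible. Section II defines the model. Section III contains the results and their proofs, and Section IV discusses their scope.

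## II. Mathematical Model

The road is the interval $0\le y\le1$ and has $L$ lanes. Vehicles arrive at the times $a_i$ of a Poisson process of rate $\lambda$. A vehicle with desired velocity $v_d$ has *free time* $s=1/v_d$. The free times are independent of each other and of the arrivals. Their density $f$ is continuous and positive on a closed interval in $(0,\infty)$ of length $w$, and zero elsewhere.

The actual velocity $v_a$ may take any value in $[0,v_d]$. Thus vehicle $i$ first reaches $y$ at time
$$t_i(y)=a_i+s_iy+d_i(y),$$
where $d_i$ is nondecreasing and $d_i(0)=0$. Its *delay* is $\delta_i=d_i(1)$, which includes any wait at the entrance. We write $x_i=a_i+s_i$ for its exit time on an empty road.

As in [1,3], vehicles are points. They may move or stand bumper to bumper, and lane changes are instantaneous. A new vehicle joins the rear of a lane. The only restriction is that two vehicles cannot exchange order while they are in the same lane.

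A *policy* chooses the velocities and lanes of all vehicles. It may be random and may use the entire past and future of the arrivals. We require only that it be stationary in time. We write $\langle\cdot\rangle$ for the average per vehicle, and $\Delta=\langle\delta\rangle$.

A policy has *budget* $m\ge0$ if the number $m_i$ of lane changes satisfies $\mathbb E[m_i\mid s_i]\le m$. Let $\Delta^*$ be the infimum of $\Delta$ over such policies. In the lower bounds a move across several lanes may count as one change. Our constructions use only moves between adjacent lanes.

## III. Results and Analysis

The satisfaction index $\eta$ of [6] is the average of $v_a/v_d$ over running vehicles. We pool this average over vehicles and times. The time integral of $v_a/v_d$ along a trip is $s_i$, and the trip lasts $s_i+\delta_i$. Hence
$$\frac1\eta-1=\frac{\Delta}{\langle s\rangle},\tag{1}$$
and maximizing $\eta$ is the same as minimizing $\Delta$.

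Identical drivers suffer no delay. We first note that the optimal delay grows at least in proportion to the spread of free times.

**Proposition 1.** *Replace each $s$ by $\langle s\rangle+c(s-\langle s\rangle)$, where $c\ge1$ and the free times remain positive. For all $L$, $m$ and $\lambda$, the new optimal delay is at least $c\Delta^*$.*

*Proof.* The map $t\mapsto\langle s\rangle y+c(t-\langle s\rangle y)$ takes the original traffic at rate $c\lambda$ to the widened traffic at rate $\lambda$. It is invertible, preserves order and lane changes, and multiplies delays by $c$. The new optimum is therefore $c\Delta^*(c\lambda)$. A policy for rate $c\lambda$ can be run at rate $\lambda$ by adding fictitious vehicles, so $\Delta^*(c\lambda)\ge\Delta^*(\lambda)$. ∎

How much of the delay can be removed by adding lanes or by changing lanes more often? Define
$$W=\Big(\int\sqrt{f(s)}\,ds\Big)^2,\qquad R=L\sqrt{1+m}.$$
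The width $W$ is a time, and $1/\max f\le W\le w$. The following is our main result.

**Theorem 2.** *Consider either of the following cases.*

- *(A) $L\ge2$, $W_-=1/\max f$ and $W_+=w$.*
- *(B) $L\ge L_0$ and $W_-=W_+=W$. Here $L_0$ depends only on the shape of $f$, and not on its location or scale, on $\lambda$, or on $m$.*

*Then, for all $m\ge0$ and $\lambda>0$,*
$$\Delta^*=0\qquad\text{if }5\lambda W_+\le L^2m,\tag{2}$$
$$\Delta^*\le\frac{3W_+}{R}\qquad\text{always},\tag{3}$$
$$\Delta^*\ge\frac{W_-}{1000R}\qquad\text{if }\lambda W_-\ge2000R^2.\tag{4}$$

The widths are proportional to the physical length of the road. At fixed $L$, $m$ and $\lambda$, the heavy-traffic condition in (4) therefore holds on every sufficiently long road.

*Proof of (2) and (3).* Divide the range of $s$ into $N$ consecutive bands, with widths $b_k$ and probabilities $p_k$. In case (A), choose them so that $p_k+b_k/w=2/N$. In case (B), give each band an equal share of $\int\sqrt f$, as in quantization theory [8]. The inequality of arithmetic and geometric means in (A), and uniform continuity in (B), give
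$$p_kb_k\le\frac{w}{N^2}\quad\text{(A)},\qquad p_kb_k=(1+o(1))\frac{W}{N^2}\quad\text{(B)}.\tag{5}$$
The $o(1)$ is uniform in $k$ as $N\to\infty$. We use three policies, none of which needs to know future arrivals.

*One lane per band.* Take $N=L$. Each vehicle stays in the lane of its band and drives as fast as it can. Its exit time is the largest $x_j$ among itself and its predecessors in that lane. Its delay is thus at most the distance from $s_i$ to the upper end of the band. In (B), $f$ is asymptotically constant on each band, so this distance averages $(1+o(1))b_k/2$. Hence
$$\Delta\le\frac wL\quad\text{(A)},\qquad\Delta\le(1+o(1))\frac{W}{2L}\quad\text{(B)}.\tag{6}$$
This proves (3) for $m\le8$.

*Two lanes per band.* Take $N=\lfloor L/2\rfloor\ge L/3$ and give each band two adjacent lanes. Every vehicle keeps its desired speed. Almost surely vehicles meet only two at a time. At each meeting the faster one uses the left lane and the slower one the right lane.

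A vehicle's free time splits its band into two parts, with probabilities $p',p''$ and widths $b',b''$. Its expected numbers of meetings with vehicles from these parts are at most $\lambda p'b'$ and $\lambda p''b''$. The smaller bound is at most $\lambda\sqrt{p'p''b'b''}\le\lambda p_kb_k/4$.

Let the vehicle stay in the lane needed for the more frequent kind of meeting, and leave it briefly for each meeting of the other kind. It makes at most $\lambda p_kb_k/2$ changes on average. By (5) this is at most $5\lambda W_+/L^2$, which proves (2).

*Two lanes per band, with platoons.* Let $m>8$ and $n=\lfloor2\sqrt{m-1}\rfloor$. Then $n\ge\frac32\sqrt{1+m}$. Indeed, $n=5$ for $m<10$, and $2\sqrt{m-1}-1\ge\frac32\sqrt{1+m}$ for $m\ge10$.

Keep the same pairs of lanes, and split band $k$ into $n$ classes of width $b_k/n$. Arriving vehicles wait at $y=0$ in the right lane. Each class is released periodically, with period $b_k/n$ and an independent uniform phase. On release, its waiting vehicles move to the left lane and travel together at the lowest desired speed of the class. The random phases ensure that platoons meet only two at a time. They pass as before and change lanes only when the next meeting requires it.

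Number the classes from the fastest. Over the length of the road, classes $j$ and $j'$ drift by $|j-j'|$ periods relative to each other. A platoon of class $j$ is therefore overtaken at most $j(j-1)/2$ times and overtakes at most $(n-j)(n-j+1)/2$ times. Including the move at release, its number of lane changes is at most
$$1+\min\{j(j-1),\ (n-j)(n-j+1)+1\}\le1+\frac{n^2}{4}\le m.$$
For the first inequality, use the first entry if $j\le(n+1)/2$ and the second otherwise.

The mean wait is $b_k/(2n)$, and adopting the class speed costs at most $b_k/n$. Thus $\Delta\le\frac{3}{2n}\sum_kp_kb_k\le3W_+/R$. ∎

The lower bound must cover every pattern of braking and lane changing. The idea is that with few lanes, many pairs of vehicles must travel close together in one lane. Such vehicles must have nearly equal speeds. Poisson arrivals supply few suitable pairs, and small delays cannot create many more.

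*Proof of (4).* Fix a policy with budget $m$. Let $\varphi(s)=\max f$ in case (A) and $\varphi=f$ in case (B), so that $\langle\varphi^{-1/2}\rangle=\sqrt{W_-}$. Set
$$\ell=\frac{1}{9(1+m)},\qquad\theta_0=\frac{\sqrt{W_-}}{200R},\qquad\theta_i=\frac{\theta_0}{\sqrt{\varphi(s_i)}},\qquad H_i=\frac{\theta_i}{\sqrt{1+m}}.$$
Then $\langle\theta\rangle=W_-/(200R)$ and $L/\langle H\rangle=200R^2/W_-$.

*Step 1: steady vehicles.* As in Riesz's rising sun lemma [9], define
$$\hat d_i(y)=\sup_{y\le y'\le1}\big[d_i(y')-\theta_i(y'-y)\big].$$
This function is nondecreasing and $\theta_i$-Lipschitz, and $d_i\le\hat d_i\le\delta_i$. At a continuity point of $d_i$ where $\hat d_i>d_i$, points $y'$ close to $y$ do not contribute to the supremum. The right derivative of $\hat d_i$ there is $\theta_i$. Hence the set $\{\hat d_i>d_i\}$ has measure at most $\delta_i/\theta_i$.

Call vehicle $i$ *steady* at $y\in[0,1-\ell]$ if $\delta_i\le\theta_i$, if $\hat d_i(y)=d_i(y)$, and if it makes no lane change in $[y,y+\ell]$. The measure $\mu_i$ of its steady positions satisfies
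$$\mu_i\ge1-\ell-\ell m_i-\delta_i/\theta_i.$$
This also holds when $\delta_i>\theta_i$, since the right side is then negative. Multiply by $H_i$ and average. The budget gives $\langle H_im_i\rangle\le m\langle H\rangle$, so
$$q:=\frac{\langle H\mu\rangle}{\langle H\rangle}\ge\frac89-\frac{\Delta}{\langle\theta\rangle}.\tag{7}$$

At a steady position,
$$d_i(y)\le d_i(y+\ell)\le\hat d_i(y+\ell)\le d_i(y)+\theta_i\ell.\tag{8}$$
Let $J_i(y)$ be the interval of length $H_i$ centered at
$$z_i(y)=2a_i+s_i(2y+\ell)+\hat d_i(y)+\hat d_i(y+\ell).$$
By (8), at a steady position $z_i(y)$ exceeds $t_i(y)+t_i(y+\ell)$ by an amount in $[0,\theta_i\ell]$.

*Step 2: a bound for one pair.* Let $\Omega_{ij}$ be the integral of $|J_i(y)\cap J_j(y)|$ over those $y$ at which $i$ and $j$ are both steady and in the same lane. Put $\alpha=a_j-a_i$, $u=s_j-s_i$ and $Z=z_j-z_i$. Take any $\theta\ge\max(\theta_i,\theta_j)$ and let $H=\theta/\sqrt{1+m}$. The overlap is at most $(H-|Z|)_+$, and in particular $\Omega_{ij}\le H$.

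For steady vehicles, $|Z-2\alpha-u(2y+\ell)|\le2\theta$. So $\Omega_{ij}=0$ unless $\alpha$ lies in an interval, independent of the policy, of length
$$H+2\theta+|u|\le3\theta+|u|.\tag{9}$$

Suppose now that $|u|>2\theta$. At a position counted in $\Omega_{ij}$, the two vehicles keep their order on $[y,y+\ell]$. The time gaps $g=t_j(y)-t_i(y)$ and $g'=t_j(y+\ell)-t_i(y+\ell)$ thus satisfy $gg'\ge0$. By (8),
$$|g+g'|\ge|g'-g|\ge(|u|-\theta)\ell,\qquad\text{so}\qquad|Z|\ge(|u|-2\theta)\ell.$$
Moreover, $Z$ is Lipschitz and monotone on all of $[0,1-\ell]$, with $|Z'|\ge2(|u|-\theta)$ almost everywhere. Changing variables from $y$ to $Z$ gives
$$\Omega_{ij}\le\frac{\big(H-(|u|-2\theta)\ell\big)_+^2}{2(|u|-\theta)}.\tag{10}$$

We have bounded $\Omega_{ij}$ by a function of $(\alpha,u)$ that does not depend on the policy. Note that $(3\theta+|u|)/(|u|-\theta)\le5$ for $|u|\ge2\theta$, and that $H^2/\ell=9\theta^2$. The integral of this function over $\alpha$ and $u$ is therefore at most
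$$2H\int_0^{2\theta}(3\theta+u)\,du+5\int_0^{H/\ell}(H-v\ell)^2\,dv=31\,\theta^2H.\tag{11}$$

*Step 3: summing over partners.* Seen from vehicle $i$, the other vehicles form a Poisson process with intensity $\lambda f(s_i+u)\,d\alpha\,du$. We claim that
$$\mathbb E\Big[\sum_{j\ne i}\Omega_{ij}\,\Big|\,s_i\Big]\le32\lambda\theta_0^2H_i.\tag{12}$$
In case (A) all the $\theta_j$ are equal, and this follows directly from (11).

In case (B), first apply (10) with $\theta=\theta_0/\sqrt{\min f}$. It shows that only partners with
$$|u|\le U:=\frac{11}{200L}\sqrt{W/\min f}$$
contribute. Choose $L_0$ so large that, on every subinterval of the support of length at most $2U$, the ratio of the largest to the smallest value of $f$ is at most $(32/31)^{2/3}$. Now apply (11), with $\theta$ the maximum of $\theta_0/\sqrt f$ within distance $U$ of $s_i$. This gives (12).

*Step 4: the lanes are crowded.* Let $Q(y,k,z)$ count the vehicles with $a_i\in[0,T]$ that are steady at $y$, are in lane $k$, and have $z\in J_i(y)$. This function is supported in a deterministic set of measure at most $L(2T+O(1))$. Integrating over $y$ and $z$ and summing over $k$, we have
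$$\mathbb E\!\int Q=\lambda Tq\langle H\rangle,\qquad\mathbb E\!\int Q^2\le\lambda T\langle H\rangle\,(q+32\lambda\theta_0^2).$$
The Cauchy–Schwarz inequality gives $(\mathbb E\int Q)^2\le L(2T+O(1))\,\mathbb E\int Q^2$. Letting $T\to\infty$,
$$q^2\le\frac{2L}{\lambda\langle H\rangle}(q+32\lambda\theta_0^2)=\frac{400R^2}{\lambda W_-}\,q+0.32\le0.2\,q+0.32.$$
Hence $q<0.68$, and (7) gives $\Delta\ge\langle\theta\rangle/5=W_-/(1000R)$. ∎

In the scaling law, doubling the number of lanes is worth as much as quadrupling $1+m$. Theorem 2 also gives the cost of perfect satisfaction. A budget $m\ge5\lambda W_+/L^2$ suffices for $\eta=1$, and $1+m>\lambda W_-/(2000L^2)$ is necessary.

When lane changes are forbidden, the constants can be found exactly. In heavy traffic, knowing the state of the road, or even its future, turns out to give no advantage at leading order.

**Theorem 3.** *Fix $f$ and let $m=0$. If $L\to\infty$ and $\lambda/L^2\to\infty$, then*
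$$\Delta^*=(1+o(1))\frac{W}{2L}.$$
*This value is attained by assigning one speed band to each lane.*

*Proof.* The upper bound is (6). For the lower bound put $\kappa=(\lambda/L^2)^{1/4}$, $\nu=\lceil\kappa L\rceil$ and $\tau=1/(\kappa\nu)$. Then $\nu/L\to\infty$, $\nu\tau\to0$ and $n_0:=\lambda\tau/\nu\to\infty$.

Divide the range of $s$ into $\nu$ bands of equal probability, numbered from the slowest. Cell $(k,j)$ consists of the vehicles of band $k$ that arrive during $[j\tau,(j+1)\tau)$. Its size is Poisson with mean $n_0$. Mark the first $\lceil n_0\rceil$ vehicles of each cell, which leaves a fraction $o(1)$ unmarked. A *diagonal* is the family of cells $(k,j+k)$, $1\le k\le\nu$, for one value of $j$. Put $r(s)=\sqrt{W/f(s)}/L$, so that $\langle r\rangle=W/L$.

Fix a diagonal and a lane. Let $k_0$ be the first band of the diagonal that sends a vehicle to this lane, and let $s_0$ be the free time of that vehicle. A vehicle from band $k_0+k$, $k\ge1$, of the same diagonal and lane enters behind it and cannot leave before it. Its delay is therefore at least the total width of the $k-1$ intermediate bands, minus $(k+1)\tau$.

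All band widths are of order $1/\nu$, so $\delta<r$ is possible only for $k=O(\nu/L)$. For such $k$ we have $s-s_0=O(1/L)$. Uniform continuity then gives $r(s)=(1+o(1))r(s_0)$ and
$$\delta\ge(1-o(1))\frac{(k-2)_+}{\nu f(s_0)}.$$
The sum of $(r-\delta)_+$ over the marked vehicles of this diagonal and lane is thus at most
$$(1+o(1))\,n_0\,\frac{\nu f(s_0)\,r(s_0)^2}{2}=(1+o(1))\frac{\lambda\tau W}{2L^2}.$$
There are $L$ lanes, and a diagonal holds $\lambda\tau$ vehicles on average. Unmarked vehicles add $o(1/L)$ to $\langle(r-\delta)_+\rangle$. Hence
$$\frac WL-\Delta\le\langle(r-\delta)_+\rangle\le(1+o(1))\frac{W}{2L}.\qquad∎$$

At lower density, when $\lambda$ is of order $L^2$, the state of the road does matter. Suppose that drivers are to be promised a delay of at most $D$. The *first-fit* policy sends each arriving vehicle to the first lane in which its delay would be at most $D$. If none of the lanes $1,\dots,L-1$ qualifies, it uses lane $L$.

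**Theorem 4.** *Fix $f$, $\beta\ge0$ and $0<\varepsilon<1$. Let $m=0$, $D=\beta/\sqrt\lambda$, and*
$$\Lambda=\int\frac{ds}{D+(\lambda f(s))^{-1/2}},\tag{13}$$
*where the integral is over the support of $f$. There is $\gamma>0$ such that the following hold for all large $\lambda$.*

- *(i) If $L\ge(1+\varepsilon)\Lambda$, first-fit delays at most a fraction $e^{-\gamma\sqrt\lambda}$ of the vehicles by more than $D$.*
- *(ii) If $L\le(1-\varepsilon)\Lambda$, every policy delays at least a fraction $\gamma$ of them by more than $D$.*

*Proof.* Write $i\prec j$ if $a_i<a_j$ and $x_i>x_j+D$. This is a partial order. If $i\prec j$ and the two vehicles share a lane, then $\delta_j>D$. By induction, first-fit sends a vehicle to lane $\min(k,L)$, where $k$ is the length of the longest chain ending at it. This is Mirsky's decomposition [10]. We estimate chain lengths by localizing to small rectangles, as Deuschel and Zeitouni did for ordinary monotone sequences [11].

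Let $\mathcal L(n)$ be the length of the longest decreasing sequence in a homogeneous Poisson process on a rectangle with $n$ expected points. We use three known facts.

1. $\mathcal L(n)/\sqrt n\to2$ in probability and in mean [12].
2. For each $\zeta>0$ there is $c>0$ such that $\mathbb P(\mathcal L(n)>k)\le e^{-ck}$ for all large $k$ with $k\ge2(1+\zeta)\sqrt n$ [13].
3. For intensity $\rho$ on an $A\times B$ rectangle of the $(a,x)$ plane, the length $C$ of the longest $\prec$-chain satisfies the identity of Basdevant and Gerin [14, Theorem 1]:
$$\mathbb P(C>k)=\mathbb P\big(\mathcal L(\rho A(B-kD)_+)>k\big).\tag{14}$$

Take $\zeta>0$ small compared with $\varepsilon$. Divide the range of $s$ into bands of a fixed width $b$, so small that the upper and lower Riemann sums of (13) lie between $(1-\zeta)\Lambda$ and $(1+\zeta)\Lambda$. This choice does not depend on $\lambda$, and $\Lambda$ is a constant multiple of $\sqrt\lambda$.

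(i) Consider a chain ending at a vehicle that arrives at time $0$. Its other members arrive in $[-w,0]$. Along the chain $a$ increases and $x$ decreases. Since $s=x-a$, the members in one band lie in a rectangle with $A+B\le b$. Round this rectangle outward to a grid of mesh $\zeta b/4$. It then belongs to a fixed finite family of rectangles with $A+B\le b':=(1+\zeta)b$.

The points of the band can be embedded in a Poisson process of intensity $\rho=\lambda\max_{\rm band}f$. Put $k_*=b'/(D+\rho^{-1/2})$. For $k\ge k_*$,
$$2\sqrt{\rho A(B-kD)_+}\le\sqrt\rho\,(b'-k_*D)=k_*.$$
By (14) and fact 2, the band contributes at most $\lceil(1+\zeta)k_*\rceil$ members, except with probability exponentially small in $\sqrt\lambda$. Summing over the bands, the chain has length at most $(1+\zeta)^3\Lambda+O(1)<L$. The vehicle is then delayed by at most $D$.

(ii) In each band now take $\rho=\lambda\min_{\rm band}f$. Consider boxes lying within the band, with $A=M/\sqrt\rho$ and $B=M/\sqrt\rho+2MD$. Here $M$ is a large fixed integer. By (14) and fact 1, the longest chain in a box has mean length at least
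$$\mathbb E\min(\mathcal L(M^2),2M)\ge(1-\zeta)(2M+1).$$

Arrange boxes in a staircase through all the bands, each box to the right of the preceding one and at least $D$ below it. One box and its gap need a range of $s$ of length $A+B+D\le(2M+1)(D+\rho^{-1/2})$. Fit as many boxes as possible in each band. Their chains join into a single chain, of mean length at least
$$(1-\zeta)^2\Lambda-O(1)\ge(1-\varepsilon/2)\Lambda.$$

In each lane, only the first member of a chain can have delay at most $D$. So the staircase contains on average at least $\varepsilon\Lambda/2$ vehicles with larger delay. Its translates in time by multiples of the largest $A$ have disjoint interiors, and there are of order $\sqrt\lambda$ of them per unit time. Vehicles delayed by more than $D$ therefore occur at a rate of at least a constant times $\lambda$. ∎

For $D=0$, Eq. (13) gives a sharp threshold
$$L_c=\sqrt{\lambda W}.$$
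Under first-fit no delay exceeds $w$, so for $L\ge(1+\varepsilon)L_c$ we have $\Delta^*\le we^{-\gamma\sqrt\lambda}$. For $L\le(1-\varepsilon)L_c$, part (ii) with a small $\beta>0$ shows that $\Delta^*$ is at least of order $\lambda^{-1/2}$.

We can now compare $W$ with $C_v$. If the desired velocities have density $p(v)$, a change of variables gives
$$\frac{W}{\langle s\rangle}=\frac{1}{\langle1/v\rangle}\Big(\int\frac{\sqrt{p(v)}}{v}\,dv\Big)^2.$$
This ratio is unchanged when all velocities are multiplied by one factor. For a speed distribution of fixed shape and small $C_v$, it is of order $C_v$, and so are $W_\pm/\langle s\rangle$. By (1) and Theorem 2, the best index in heavy traffic then obeys
$$\frac1{\eta^*}-1\asymp\frac{C_v}{L\sqrt{1+m}}.$$
This is a quantitative form of the dependence on $C_v$, and of the insensitivity to mean speed, reported in [6].

Across different shapes, however, $C_v$ can give the wrong ranking. Let $\sigma_s$ be the standard deviation of $s$. The Cauchy–Schwarz inequality with weight $\sigma_s^2+(s-\langle s\rangle)^2$ gives the classical Carlson-type bound $W\le2\pi\sigma_s$, but there is no reverse bound. If $f$ concentrates on two separated peaks, then $W\to0$ while $C_v$ stays bounded away from zero. Giving each peak its own lane, with the remaining vehicles in the slower lane, makes $\Delta\to0$ uniformly in $\lambda$. In contrast, a uniform $f$ with much smaller $C_v$ has a delay of at least $w/(1000R)$ in heavy traffic.

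## IV. Discussion

A simulation describes the consequences of one set of rules. It leaves open whether the observed congestion comes from those rules or from the diversity of the drivers. A bound over all policies separates the two. Our lower bounds use only two properties of the motion: vehicles do not exceed their desired speeds, and they do not pass within a lane. The bounds remain valid with finite vehicle lengths, safety distances and limited acceleration. In case (A), Eq. (4) needs only the overall mean number of lane changes. It therefore applies to any stationary car-following and lane-changing dynamics that has these two properties and is fed by Poisson arrivals.

The matching policies rely on point vehicles, and the platoon policy needs room to wait at the entrance. We have not shown that the same performance can be reached near the capacity of a road with finite headways, or by drivers acting independently. The constants in Theorem 2 are far apart and have not been optimized, so that theorem fixes the scaling rather than the delay on a particular highway. The exact constants for $m>0$ remain open.

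Within these limits, the results show which feature of a diverse population matters. The variance measures how far drivers are from the average. When drivers can be sorted, the delay depends instead on how many distinct speed classes they occupy, and this is what $W$ measures.
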